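\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pp}{\partial_+}
\newcommand{\pn}{\partial_-}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singularity formation for $2\times2$ systems]{Singularity formation for genuinely nonlinear $2\times 2$ systems with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical theorem of Lax says that a compression in small initial data makes the solution of a genuinely nonlinear $2\times2$ system break down. Large solutions may drift towards states where the system degenerates, and in that situation the theorem has been established one system at a time, by estimating the speed of the drift. In this paper we treat general systems in Riemann invariants, on an arbitrary open set of states and with data of arbitrary size. We prove that compression always leads to breakdown, unless the boundary of the state space contains a segment on which a Riemann invariant is constant and genuine nonlinearity is lost. This exception cannot be removed: we construct global smooth solutions containing a compression for a symmetric system with quadratic flux, which is strictly hyperbolic and genuinely nonlinear at every state they take. When the speeds are smooth up to the boundary and coincide there, we give an inequality under which absence of compression is also sufficient for global existence. As an application, we characterize the data of global classical solutions of the relativistic Euler equations for every causal, genuinely nonlinear pressure law.
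\end{abstract}

\maketitle

\section{Introduction}

Written in Riemann invariants, a hyperbolic system of two conservation laws in one space dimension reads
\begin{equation}\label{sys}
\begin{cases}
r_t+\lambda(r,s)\,r_x=0,\\
s_t+\mu(r,s)\,s_x=0,\\
(r,s)(x,0)=(r_0,s_0)(x).
\end{cases}
\end{equation}
The state $U=(r,s)$ varies in an open set $\Omega\subset\RR^2$, on which $\lambda,\mu$ are $C^1$ and
\begin{equation}\label{gnl}
\lambda<\mu,\qquad \lambda_r>0,\qquad \mu_s>0.
\end{equation}
These inequalities express strict hyperbolicity and genuine nonlinearity. Classical and relativistic barotropic gases and nonlinear elastic bars are standard examples. Usually $\Omega$ is not the whole plane. Its boundary consists of vacuum states, umbilic points, or other states where \eqref{gnl} or the model itself fails.

The data are said to contain a \emph{compression} if $r_0'<0$ or $s_0'<0$ at some point. In 1964 Lax \cite{Lax} proved that, near a constant state, any compression leads to gradient blowup. Small data theorems for larger systems are due to John \cite{John} and Liu \cite{Liu}. For \eqref{sys}, smallness can be replaced by the requirement that the closed rectangle spanned by the values of $r_0$ and $s_0$ lie in $\Omega$. A global classical solution then exists exactly when there is no compression; see \cite{Hoff,Li,YN}. One would like to know whether compression still forces breakdown when this rectangle sticks out of $\Omega$, as it often does for large data.

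The difficulty is the following. Along a characteristic, a weighted derivative of the solution satisfies a Riccati equation, and a compression blows up if the coefficient of this equation is not integrable in time. A large solution can approach $\partial\Omega$ as $t\to\infty$, although its data stay away from $\partial\Omega$, and the coefficient may then tend to zero.

For particular systems this has been overcome by bounding the rate of approach. Lin \cite{Lin} bounded the density from below for rarefactive isentropic flows. Chen, Pan and Zhu \cite{CPZ} derived a lower bound in the presence of compression from a one-sided bound on the gradients. They obtained the large data theorem for the $p$-system with $p=\tau^{-\gamma}$, $\gamma>1$, and for convex laws satisfying $4p'p'''\le C(p'')^2$. The optimal density bound is in \cite{Chen}, and data with far field vacuum are treated in \cite{CCZ}. Athanasiou and Zhu \cite{AZ} proved the relativistic counterpart, for $\gamma$-laws and for convex laws subject to a condition on the third derivative; see also \cite{ABZ}. All these arguments use the structure of the equations near vacuum. To our knowledge, the question has remained open for general systems.

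The purpose of this paper is to answer it. Theorem \ref{main} shows that compression forces breakdown for every system \eqref{sys}--\eqref{gnl} and for data of any size, with one possible exception, which we call a \emph{trap}. A trap is a horizontal or vertical segment of $\partial\Omega$ along which genuine nonlinearity disappears. If $\partial\Omega$ contains no horizontal or vertical segment, nothing at all is required of $\lambda$ and $\mu$ near $\partial\Omega$. The proof does not estimate any rate. We show that, in a global solution, the state on every compressive characteristic converges to a point of $\partial\Omega$. We then select a compressive characteristic on which the Riemann invariant is almost as small as possible, and find that its limit must lie on a trap.

The exception is real. In Theorem \ref{counter} we consider a symmetric system with quadratic flux from the classification of Schaeffer and Shearer \cite{SS}, and construct global smooth solutions with a compression that never breaks. So the unrestricted large data form of Lax's theorem is false, even for conservation laws with polynomial flux and a strictly convex entropy. Weak compression is known not to force blowup for the $3\times3$ Euler equations \cite{CPZ,CCZ}, because of source terms due to the entropy. In our example there are no such terms, and the wave remains compressive for all time.

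Conversely, data without compression may be driven to $\partial\Omega$ in finite time. When the speeds are $C^1$ up to the boundary and coincide there, Theorem \ref{iff} excludes this under one inequality between their derivatives at the boundary. This gives a necessary and sufficient condition for global existence in that class of systems. In the appendix we prove the same criterion for the relativistic Euler equations, assuming only causality and genuine nonlinearity.

\section{Singularity formation for general $2\times2$ systems}

We first recall Lax's identity in Subsection \ref{s21}. The main theorem is proved in Subsection \ref{s22}, and its converse is discussed in Subsection \ref{s23}. Throughout, \eqref{gnl} holds in $\Omega$ and the data satisfy the following assumption.

\begin{assumption}\label{data}
$U_0=(r_0,s_0)$ is a $C^1$ function with bounded derivative, and the closure $K$ of its range is a compact subset of $\Omega$.
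\end{assumption}

We write
\[
R=[\inf r_0,\sup r_0]\times[\inf s_0,\sup s_0].
\]
We do not assume that $R\subset\Omega$.

A \emph{classical solution} on $[0,T)$ is a $C^1$ solution which, on each strip $\RR\times[0,T']$ with $T'<T$, has bounded derivatives and takes values in a compact subset of $\Omega$. By the local theory \cite{LY,Li}, there is a unique classical solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then on $\RR\times[0,T_*)$ either $U_x$ is unbounded or $U$ leaves every compact subset of $\Omega$. In that case we say that the solution \emph{breaks down}.

\subsection{Lax's identity}\label{s21}

The computation in this subsection is that of \cite{Lax}, arranged so that it applies to $C^1$ solutions. Let $X^+(t,a)$ and $X^-(t,b)$ be the forward and backward characteristics, with speeds $\mu$ and $\lambda$, whose feet at $t=0$ are $a$ and $b$. Set $\pp=\partial_t+\mu\partial_x$ and $\pn=\partial_t+\lambda\partial_x$. Then $s=s_0(a)$ on the first curve and $r=r_0(b)$ on the second, so $U$ takes values in $R$. Moreover
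\begin{equation}\label{cross}
\pp r=(\mu-\lambda)r_x,\qquad \pn s=(\lambda-\mu)s_x.
\end{equation}
The Jacobian $J=\partial_aX^+$ is positive and satisfies
\begin{equation}\label{jac}
s_xJ=s_0'(a),\qquad J_t=(\mu_rr_x+\mu_ss_x)J.
\end{equation}
From this and the corresponding formula for $X^-$,
\begin{equation}\label{ric}
\pp s_x=-(\mu_rr_x+\mu_ss_x)s_x,\qquad \pn r_x=-(\lambda_rr_x+\lambda_ss_x)r_x.
\end{equation}

Let $I(a)$ be the largest open interval containing $r_0(a)$ such that $I(a)\times\{s_0(a)\}\subset\Omega$. On $X^+(\cdot,a)$ the value of $r$ stays in $I(a)$. Define
\[
h_a(r)=\int_{r_0(a)}^r\frac{\mu_r}{\mu-\lambda}\big(\sigma,s_0(a)\big)\,d\sigma,\qquad
g_b(s)=\int_{s_0(b)}^s\frac{\lambda_s}{\lambda-\mu}\big(r_0(b),\sigma\big)\,d\sigma .
\]
By \eqref{cross}, the derivative of $h_a(r)$ along $X^+(\cdot,a)$ is $\mu_rr_x$. Hence \eqref{jac} integrates to
\begin{equation}\label{lax}
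e^{-h_a(r)}J=1+s_0'(a)\int_0^te^{-h_a(r)}\mu_s\,dt',
\end{equation}
where the integral is taken along the characteristic. The following one-sided bound is the general form of the one used in \cite{CPZ} for the $p$-system.

\begin{lemma}\label{onesided}
Let $a$ and $b$ be the feet of the forward and backward characteristics through a point. At this point $s_x$ has the sign of $s_0'(a)$, $r_x$ has the sign of $r_0'(b)$, and
\[
s_x\le e^{-h_a(s\text{-free}\,r)}\max\{s_0'(a),0\}
\]
holds with $h_a$ evaluated at the local value of $r$; likewise
\[
r_x\le e^{-g_b(s)}\max\{r_0'(b),0\}.
\]
In particular, if $U$ stays in a compact subset of $\Omega$ for $t<T_*$, then $r_x$ and $s_x$ are bounded above for $t<T_*$.
\end{lemma}

\begin{proof}
We have $s_x=s_0'(a)/J$, and \eqref{lax} gives $J\ge e^{h_a(r)}$ when $s_0'(a)\ge0$. The argument for $r_x$ is the same. For the last statement, note that the segments over which $h_a$ and $g_b$ are integrated consist of values of $U$.
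\end{proof}

If $R\subset\Omega$, the integrand in \eqref{lax} has a positive lower bound, and so $s_0'(a)<0$ is incompatible with $T_*=\infty$. This is the classical case.

\subsection{Singularity formation: arbitrary state space}\label{s22}

\begin{definition}\label{trap}
A \emph{forward trap} is a segment $\{r_*\}\times[s_1,s_2]\subset\partial\Omega$, $s_1<s_2$, for which there is an open interval $W$ with endpoint $r_*$ such that $W\times[s_1,s_2]\subset\Omega$ and
\begin{equation}\label{degen}
\limsup_{W\ni r\to r_*}\mu(r,s_1)\ \ge\ \liminf_{W\ni r\to r_*}\mu(r,s_2).
\end{equation}
A \emph{backward trap} is a segment $[r_1,r_2]\times\{s_*\}\subset\partial\Omega$ with the same properties, the roles of $r$ and $s$ being exchanged and $\mu$ replaced by $\lambda$.
\end{definition}

Recall that $\mu$ is increasing in $s$. If $\mu$ has boundary values on the segment, \eqref{degen} therefore says that they are constant. Our first main result is the following.

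\begin{theorem}\label{main}
Let Assumption \ref{data} hold. If $R$ contains no forward trap and $s_0'<0$ at some point, then $T_*<\infty$. The same is true if $R$ contains no backward trap and $r_0'<0$ at some point.

In particular, if $\partial\Omega$ contains no horizontal or vertical segment, then every solution whose data contain a compression breaks down.
\end{theorem}

\begin{remark}
Consider the $p$-system $\tau_t-u_x=0$, $u_t+p(\tau)_x=0$, where $p$ is any $C^2$ function on an open interval with $p'<0<p''$. Here $s-r$ is a function of $\tau$ and $s+r=2u$, so $\partial\Omega$ consists of at most two lines parallel to the diagonal. Thus compression forces breakdown, with no condition on $p'''$ or on the behavior of $p$ at the ends of the interval.
\end{remark}

The substitution $(x,r,s,\lambda,\mu)\mapsto(-x,-s,-r,-\mu,-\lambda)$ preserves \eqref{sys} and \eqref{gnl} and exchanges the two families. It suffices to treat the forward one. For the rest of this subsection we assume $T_*=\infty$.

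Let $b(x,t)$ be the foot of the backward characteristic through $(x,t)$. Then $b_x>0$ and $\pn b=0$, so $\pp b=(\mu-\lambda)b_x>0$. Hence, along $X^+(\cdot,a)$, the function $b$ increases from $a$ to a limit
\[
\beta(a)\in(a,\infty],
\]
and $\beta$ is nondecreasing. The states on this characteristic are $(r_0(b),s_0(a))$ with $a\le b<\beta(a)$. In particular,
\begin{equation}\label{inside}
\big(r_0(b),s_0(a)\big)\in\Omega\qquad\text{whenever } a\le b<\beta(a).
\end{equation}

\begin{lemma}\label{occup}
Let $s_0'(a)<0$, and let $L\subset I(a)$ be compact. Then the set of times at which $r\in L$ on $X^+(\cdot,a)$ has finite measure.
\end{lemma}

\begin{proof}
Since $J>0$, \eqref{lax} gives $\int_0^\infty e^{-h_a(r)}\mu_s\,dt\le1/|s_0'(a)|$. The integrand is a continuous positive function of $r\in I(a)$ alone.
\end{proof}

The data need not have limits at infinity. We must therefore rule out that the state on a compressive characteristic crosses $\Omega$ infinitely often, faster and faster. This is where Lemma \ref{onesided} is used.

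\begin{lemma}\label{limit}
If $s_0'(a)<0$, then the limit $r_*(a)=\lim_{b\uparrow\beta(a)}r_0(b)$ exists, and
\[
\big(r_*(a),s_0(a)\big)\in\partial\Omega .
\]
\end{lemma}

\begin{proof}
Suppose the limit does not exist. Then $\beta(a)=\infty$, and there is an interval $L=[\rho_1,\rho_2]$ with
\[
\liminf_{b\to\infty}r_0(b)<\rho_1<\rho_2<\limsup_{b\to\infty}r_0(b).
\]
Every value in $L$ is taken by $r_0$ at arbitrarily large $b$. Also $\beta(a')=\infty$ for all $a'\ge a$. So \eqref{inside} gives
\begin{equation}\label{LS}
L\times S\subset\Omega,\qquad S:=s_0([a,\infty)),
\end{equation}
and $L\subset I(a)$.

Let $K_L\subset K$ be the closure of $\{U_0(b):b\ge a,\ r_0(b)\in L\}$. Let $K'$ be the union of the vertical segments joining the points $(r,s)\in K_L$ to $(r,s_0(a))$. This set is compact, and we claim that it lies in $\Omega$. Indeed, $S$ is an interval containing $s_0(a)$, and $s\in\overline S$. So each segment lies in $L\times S$, except perhaps for its endpoint $(r,s)$, which lies in $K$.

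Now take a point of $X^+(\cdot,a)$ at which $r\in L$, and let $b$ be the foot of the backward characteristic through it. The integral $g_b(s_0(a))$ is taken over one of the segments of $K'$, so it is bounded independently of the point. By Lemma \ref{onesided} and \eqref{cross},
\[
\pp r=(\mu-\lambda)r_x\le C\qquad\text{on $X^+(\cdot,a)$, whenever } r\in L.
\]
Each passage of $r$ from $\rho_1$ up to $\rho_2$ thus spends a time at least $(\rho_2-\rho_1)/C$ in $L$. There are infinitely many such passages, which contradicts Lemma \ref{occup}.

Hence $r_*(a)$ exists, and it lies in the closure of $I(a)$. By Lemma \ref{occup} it does not lie in $I(a)$. The maximality of $I(a)$ gives $(r_*(a),s_0(a))\in\partial\Omega$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Assume that $T_*=\infty$ and that $s_0'<0$ somewhere. We will find a forward trap in $R$. Set
\[
\sigma=\inf\{s_0(x):s_0'(x)<0\},\qquad d=\operatorname{dist}(K,\partial\Omega)>0,
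\]
and choose $a$ with
\begin{equation}\label{choice}
s_0'(a)<0,\qquad s_0(a)<\sigma+d.
\end{equation}
Note that $s_0\ge\sigma$ on $[a,\infty)$. Otherwise there would be points $x_1<x_2$ with $s_0(x_1)=\sigma$ and $s_0<\sigma$ on $(x_1,x_2]$, and the mean value theorem would contradict the definition of $\sigma$.

\smallskip
\noindent\underline{\bf 1) The value $s_0(a)$ is taken again.}
We claim that $s_0(a')=s_0(a)$ for some $a'\in(a,\beta(a))$. If not, then $\sigma\le s_0(b)<s_0(a)$ for all $b\in(a,\beta(a))$, and therefore
\[
\operatorname{dist}\big((r_0(b),s_0(a)),K\big)\le s_0(a)-s_0(b)\le s_0(a)-\sigma .
\]
Let $b\uparrow\beta(a)$. Lemma \ref{limit} gives $d\le s_0(a)-\sigma$, contrary to \eqref{choice}.

\smallskip
\noindent\underline{\bf 2) The function $\beta$ is constant on $[a,a']$.}
Suppose $\beta(a)<\beta(a')$. Then $\beta(a)$ is finite and lies in $[a',\beta(a'))$. By \eqref{inside},
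\[
\big(r_*(a),s_0(a)\big)=\big(r_0(\beta(a)),s_0(a')\big)\in\Omega,
\]
which contradicts Lemma \ref{limit}. As $\beta$ is nondecreasing, it is constant on $[a,a']$.

\smallskip
\noindent\underline{\bf 3) The trap.}
Choose $a_1\in(a,a')$ such that $s_0'<0$ on $[a,a_1]$, and put $s_1=s_0(a_1)$, $s_2=s_0(a)$. By 2), the limit $r_*$ of Lemma \ref{limit} is the same for all feet in $[a,a_1]$. Hence
\[
\{r_*\}\times[s_1,s_2]\subset\partial\Omega\cap R.
\]
By \eqref{inside}, $r_0([a_1,\beta(a)))\times[s_1,s_2]\subset\Omega$. So the interval $r_0([a_1,\beta(a)))$ does not contain $r_*$, but has $r_*$ in its closure. Let $W$ be its interior. On both $X^+(\cdot,a)$ and $X^+(\cdot,a_1)$, the value of $r$ tends to $r_*$ and eventually lies in $W$. If \eqref{degen} failed, the derivative of
\[
X^+(t,a_1)-X^+(t,a)
\]
would be less than a fixed negative number for large $t$. This is impossible, since the difference is positive for all $t$. So the segment is a forward trap, and the proof is complete.
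\end{proof}

\subsection{A necessary and sufficient condition}\label{s23}

To prove global existence one needs some information at $\partial\Omega$. We consider the case in which strict hyperbolicity is lost there. Write $f^-=\max\{-f,0\}$ and $\Sigma=R\cap\partial\Omega$.

\begin{assumption}\label{bdry}
The speeds extend as $C^1$ functions to an open set containing $\Omega\cup\Sigma$. At each point of $\Sigma$ we have $\lambda=\mu$, $\lambda_r>0$, $\mu_s>0$ and
\begin{equation}\label{det}
(\lambda_s)^-(\mu_r)^-<\lambda_r\mu_s .
\end{equation}
\end{assumption}

For a polytropic gas in Eulerian coordinates, $\lambda_r=\mu_s=\frac{\gamma+1}4$ and $\lambda_s=\mu_r=\frac{3-\gamma}4$, so this assumption holds for all $\gamma>1$.

\begin{theorem}\label{iff}
Under Assumptions \ref{data} and \ref{bdry}, problem \eqref{sys} has a global classical solution if and only if
\begin{equation}\label{mono}
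r_0'(x)\ge0\quad\text{and}\quad s_0'(x)\ge0\qquad\text{for all }x\in\RR .
\end{equation}
In that case there is a constant $C>0$ such that
\[
0\le r_x,\,s_x\le\frac C{1+t},\qquad \mu-\lambda\ge \frac1{C(1+t)^{C}}.
\]
If \eqref{mono} fails, then $U_x$ blows up in finite time.
\end{theorem}

\begin{remark}
Maximum principles for the gradients of monotone solutions of diagonal systems appear in \cite{Hoff,EM}. The weights used below let us impose the structural condition on $\Sigma$ only.
\end{remark}

\begin{proof}
Let $E=R\cap\overline\Omega$ and $\delta=\mu-\lambda$. On the compact set $E$ we have $\delta\ge0$, with equality exactly on $\Sigma$. By \eqref{cross}, $\pp\delta=\delta_r\,r_x\,\delta$, and so
\begin{equation}\label{gap}
\delta(U(x,t))\ge\Big(\min_K\delta\Big)\exp\Big(-C\int_0^t\|r_x\|_{L^\infty}\,dt'\Big).
\end{equation}
Consequently $T_*<\infty$ is possible only if $U_x$ is unbounded.

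\smallskip
\noindent\underline{\bf 1) Necessity.}
Along a vertical segment of $\Sigma$, the extension of $\mu$ is strictly increasing, so \eqref{degen} fails. The same holds for $\lambda$ on horizontal segments. Thus $R$ contains no trap, and Theorem \ref{main} applies.

\smallskip
\noindent\underline{\bf 2) Sufficiency.}
By \eqref{det}, at each point of $\Sigma$ there is a number $\omega>0$ with
\begin{equation}\label{omega}
\omega\lambda_r>(\lambda_s)^-,\qquad \mu_s>\omega(\mu_r)^-.
\end{equation}
These conditions are open, and convex in $\omega$. A partition of unity gives a smooth positive function $\omega(r,s)$ satisfying \eqref{omega} on a neighborhood of $\Sigma$. For a constant $N\ge\max_E|\omega_r/\omega|$, put
\[
A_1=\lambda_s+N\delta,\qquad A_2=\mu_r+(N-\omega_r/\omega)\,\delta .
\]
On $E$ we have $A_1\ge\lambda_s$ and $A_2\ge\mu_r$. On the part of $E$ outside the neighborhood, $\delta$ has a positive lower bound, so $A_1,A_2\ge0$ there if $N$ is large. For such $N$ there is $\kappa>0$ with
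\begin{equation}\label{dom}
\omega\lambda_r-A_1^-\ge\kappa,\qquad \mu_s-\omega A_2^-\ge\kappa\qquad\text{on }E.
\end{equation}
Define
\[
f=\omega e^{N(s-r)},\qquad y=f\,s_x,\qquad z=e^{N(s-r)}r_x .
\]
Under \eqref{mono}, $y$ and $z$ are nonnegative. From \eqref{cross} and \eqref{ric},
\[
\pp y=-\frac yf\,(\mu_sy+\omega A_2z),\qquad
\pn z=-\frac zf\,(\omega\lambda_rz+A_1y).
\]

Let $M>0$ bound $y$ and $z$ at $t=0$. Put $\kappa'=\kappa/\max_Ef$ and $m(t)=M/(1+\kappa'Mt)$, so that $m'=-\kappa'm^2$. Set
\[
w(t)=\sup_x\max\{y-m,\ z-m,\ 0\}.
\]
Fix $T<T_*$; then $y,z,w$ are bounded for $t\le T$. At points where $y\ge m$ we have $z\le y+w$, and \eqref{dom} gives
\[
\pp(y-m)\le-\kappa'(y^2-m^2)+C_Tw\le C_Tw .
\]
Likewise $\pn(z-m)\le C_Tw$ where $z\ge m$. Integrating along characteristics, we obtain $w(t)\le C_T\int_0^tw$, so $w=0$. Hence $y,z\le m$ for $t<T_*$. Together with \eqref{gap}, this proves $T_*=\infty$ and the stated bounds.
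\end{proof}

The constant $1$ implicit in \eqref{det} cannot be increased.

\begin{example}\label{rareblow}
Let $\lambda=r-\nu s$ and $\mu=s-\nu r$ on $\Omega=\{s>r\}$, with $\nu>0$. Assumption \ref{bdry} holds for $\nu<1$. For $\nu>1$ the system has the solution
\[
r=\frac{x}{(\nu-1)(1-t)}-(1-t)^{\frac{\nu+1}{\nu-1}},\qquad
s=\frac{x}{(\nu-1)(1-t)}+(1-t)^{\frac{\nu+1}{\nu-1}}.
\]
Along its characteristics, $x/(1-t)$ has derivative $\pm(\nu+1)(1-t)^{2/(\nu-1)}$, whose integral over $[0,1]$ is $\pm(\nu-1)$. So the values at $x=0$, $t<1$, depend only on the data in $[-\nu,\nu]$. We may change the data outside this interval so that Assumption \ref{data} and \eqref{mono} hold, and then $T_*\le1$.
\end{example}

\section{A compression that never breaks}

In this section we show that Theorem \ref{main} is false if traps are allowed. Fix $1<k<2$ and consider
\begin{equation}\label{quad}
\begin{cases}
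u_t+\frac12(ku^2+v^2)_x=0,\\
v_t+(uv)_x=0.
\end{cases}
\end{equation}
This is one of the normal forms in \cite{SS}. The Jacobian of the flux,
\[
A(u,v)=\begin{pmatrix}ku&v\\ v&u\end{pmatrix},
\]
is symmetric, so $u^2+v^2$ is a convex entropy.

\begin{theorem}\label{counter}
In the half plane $v>0$, system \eqref{quad} has global Riemann invariants in which it takes the form \eqref{sys}--\eqref{gnl}. There are $C^\infty$ data with values in this half plane, constant near $x=-\infty$ and near $x=+\infty$, such that $s_0'<0$ on an interval and $T_*=\infty$.
\end{theorem}

By Lemma \ref{onesided}, this solution contains a compression at every time.

\subsection{Riemann invariants}

For $v>0$ define $\theta>0$ by
\begin{equation}\label{theta}
\theta-\frac1\theta=\frac{(k-1)u}{v}.
\end{equation}
The eigenvalues and eigenvectors of $A$ are
\begin{equation}\label{eig}
\lambda=u-\frac v\theta,\quad e_1=(1,-\theta),\qquad\qquad \mu=u+v\theta,\quad e_2=(1,1/\theta).
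\end{equation}
Put $c=2-k\in(0,1)$ and $m=2/(1+c)\in(1,2)$, and set
\begin{equation}\label{rs}
r=(c-\theta^{-2})\,(v^c\theta)^m,\qquad s=(\theta^2-c)\,(v^c/\theta)^m .
\end{equation}
Note that $r(u,v)=-s(-u,v)$.

\begin{lemma}\label{inv}
The map \eqref{rs} is a diffeomorphism of $\{v>0\}$ onto
\begin{equation}\label{Lshape}
\Omega=\{r<0\}\cup\{s>0\}.
\end{equation}
It transforms \eqref{quad} into \eqref{sys}, and \eqref{gnl} holds. Moreover, $dr$ and $ds$ are positive multiples of $du-\theta\,dv$ and $\theta\,du+dv$, respectively.
\end{lemma}

\begin{proof}
Differentiating \eqref{theta}, we find
\[
(1+\theta^2)\frac{d\theta}\theta=\frac{(k-1)\theta\,du+(1-\theta^2)\,dv}{v}.
\]
Since $2-m=mc$ and $1-c=k-1$, it follows that
\begin{align*}
ds&=mc\,(v^c/\theta)^m\Big[(1+\theta^2)\frac{d\theta}\theta+(\theta^2-c)\frac{dv}v\Big]\\
&=\frac{mc(k-1)}v\,(v^c/\theta)^m\,(\theta\,du+dv).
\end{align*}
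The statement on $dr$ follows by symmetry. So $dr$ and $ds$ are left eigenvectors for $\lambda$ and $\mu$, the map is a local diffeomorphism, and \eqref{sys} holds.

Since $A$ is symmetric and linear in $(u,v)$, the derivative of an eigenvalue along its own eigenvector $e=(1,\xi)$ is
\[
\frac{e\cdot A(e)e}{|e|^2}=\frac{k+3\xi^2}{1+\xi^2}>0 .
\]
As $dr(e_1)>0$ and $ds(e_2)>0$, we obtain \eqref{gnl}.

Finally, $(r,s)=v^{mc}\,\Gamma(\theta)$ for a plane curve $\Gamma$. The map is a local diffeomorphism, so the polar angle of $\Gamma$ is strictly monotone. If $s\le0$, then $\theta^2\le c<1/c$ and so $r<0$. Thus $\Gamma$ lies in the sector \eqref{Lshape}. Since $m>1$, the direction of $\Gamma(\theta)$ tends to $(0,-1)$ as $\theta\to0$ and to $(1,0)$ as $\theta\to\infty$. Hence the map is a bijection onto \eqref{Lshape}.
\end{proof}

\subsection{Construction of the solution}

We first construct a solution close to a rarefaction wave, without requiring $v>0$. The method, in which the expansion of the background makes a Sobolev norm decay, is due to Serre \cite{Serre} and Grassin \cite{Grassin}.

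Let $\bar u$ be the global smooth solution of $\bar u_t+k\bar u\bar u_x=0$ with smooth nondecreasing data, equal to $x/k$ on $[-4,4]$ and locally constant for $|x|\ge5$. Then $(\bar u,0)$ solves \eqref{quad}, and
\[
\bar u=\frac{x}{k\tau}\quad\text{for }|x|\le4\tau,\qquad \tau:=1+t .
\]

We will use the usual local uniqueness property. If $\mathbf u_1,\mathbf u_2$ are classical solutions of \eqref{quad}, their difference $\mathbf w$ satisfies $\mathbf w_t+A(\mathbf u_1)\mathbf w_x=-A(\mathbf w)\partial_x\mathbf u_2$. Consider a region whose left boundary moves with the largest eigenvalue of $A(\mathbf u_1)$ and whose right boundary moves with the smallest; one of the two may be absent. By the $L^2$ estimate, the solutions agree in this region if they agree on its base.

\begin{lemma}\label{aux}
There is $\eps_0>0$ with the following property. If $V_0\in C_c^\infty((-3,3);\RR^2)$ and $\|V_0\|_{H^2}<\eps_0$, then \eqref{quad} has a global smooth solution with data $(\bar u(\cdot,0),0)+V_0$.
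\end{lemma}

\begin{proof}
Write the solution as $(\bar u,0)+V$. Then $V$ solves a symmetric hyperbolic system, so it exists locally and remains smooth as long as its $W^{1,\infty}$ norm is bounded \cite[Chapter 2]{Majda}. By local uniqueness, $V=0$ for $|x|\ge3\tau$. Hence
\[
V_t+\tau^{-1}\partial_x(xBV)+A(V)V_x=0,\qquad B=\operatorname{diag}(1,1/k).
\]
For $j=0,1,2$, apply $\partial_x^j$, multiply by $\partial_x^jV$ and integrate. Since $B\ge1/k$ and $A$ is linear and symmetric,
\[
\frac d{dt}\|\partial_x^jV\|_{L^2}^2+\frac{2j+1}{k\tau}\|\partial_x^jV\|_{L^2}^2\le C\|V_x\|_{L^\infty}\|\partial_x^jV\|_{L^2}^2 .
\]
Let $Z^2=\sum_{j=0}^2\tau^{(2j+1)/k}\|\partial_x^jV\|_{L^2}^2$. Then
\[
\|V_x\|_{L^\infty}\le\|V_x\|_{L^2}^{1/2}\|V_{xx}\|_{L^2}^{1/2}\le\tau^{-2/k}Z,
\qquad\text{so}\qquad (Z^2)'\le C\tau^{-2/k}Z^3 .
\]
Because $k<2$, the function $\tau^{-2/k}$ is integrable in time. So $Z$ stays bounded if $Z(0)$ is small, and this bounds $V$ in $W^{1,\infty}$.
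\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{counter}]
The first statement is Lemma \ref{inv}.

\smallskip
\noindent\underline{\bf 1) The data.}
Choose $\psi\in C_c^\infty((-3,3))$ with $\psi>0$ on $[-2,2]$ and
\[
\psi=1\ \text{ on }[-2,-\tfrac32]\cup[-\tfrac12,2],\qquad \psi(-1)=1,\qquad \psi'(-1)<-\frac1{k-1}.
\]
For small $\eps>0$, let $(\tilde u,\tilde v)$ be the solution of Lemma \ref{aux} with $V_0=(0,\eps\psi)$. On $[-2,2]$ we take the same data,
\[
(u_0,v_0)=(x/k,\ \eps\psi).
\]
By Lemma \ref{inv}, $r_0'$ has the sign of $1/k-\eps\theta\psi'$, and $s_0'$ has the sign of $\theta/k+\eps\psi'$. On $[-2,-\frac12]$, \eqref{theta} gives
\[
\theta<\frac{k\eps\psi}{(k-1)|x|}.
\]
Therefore, for small $\eps$,
\begin{equation}\label{signs}
\begin{gathered}
r_0'>0\ \text{ on }[-2,2],\qquad s_0'(-1)<0,\\
s_0<0\ \text{ on }[-2,-\tfrac12],\qquad s_0'>0\ \text{ on }\{-2\}\cup[-\tfrac12,2].
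\end{gathered}
\end{equation}
By symmetry $r_0(2)=-s_0(-2)>0$. Then \eqref{Lshape} gives $r_0(-2)<0$ and $s_0(2)>0$.

Extend $r_0$ and $s_0$ to smooth functions on $\RR$ which are nondecreasing on $(-\infty,-2]$ and on $[2,\infty)$, and constant near $\pm\infty$. We have $r_0<0$ on the first half line and $s_0>0$ on the second. So Assumption \ref{data} holds. Let $U$ be the corresponding classical solution.

\smallskip
\noindent\underline{\bf 2) The central region.}
By the second equation of \eqref{quad}, $\tilde v>0$ in the closed region between the curves $dx/dt=\tilde u$ issuing from $x=\pm2$. For the solution $(\tilde u,\tilde v)$, let $x_L(t)$ be the forward characteristic from $-2$ and $x_R(t)$ the backward characteristic from $2$. Since $\lambda<\tilde u<\mu$ by \eqref{eig}, they stay in that region until they meet. At a meeting point we would have $s=s_0(-2)<0$ and $r=r_0(2)>0$, which \eqref{Lshape} excludes. So they never meet, and $\tilde v>0$ on
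\[
G=\{(x,t):x_L(t)\le x\le x_R(t),\ t\ge0\}.
\]
By local uniqueness, $U$ coincides with $(\tilde u,\tilde v)$ in $G\cap\{t<T_*\}$.

\smallskip
\noindent\underline{\bf 3) The outer regions.}
Suppose $T_*<\infty$. On $G\cap\{t<T_*\}$, the solution $U$ has bounded derivatives and values in a compact subset of $\Omega$. On $x_L$ we have $s<0$ and hence $r<0$. On $x_R$ we have $r>0$ and hence $s>0$. Since $(\tilde u,\tilde v)$ is defined up to and including $t=T_*$, there is $\rho>0$ such that
\[
r\le-\rho\ \text{ on }x_L,\qquad s\ge\rho\ \text{ on }x_R,\qquad\text{for }t<T_* .
\]
Moreover $r_x\ge0$ everywhere, because $r_0'\ge0$.

To the left of $x_L$ we therefore have $r\le-\rho$. Also $s_x\ge0$ there, since the forward characteristics have their feet in $(-\infty,-2)$.

To the right of $x_R$ we have $r\ge r_0(2)>0$, and so $s>0$. By \eqref{signs}, the feet of the forward characteristics then lie outside $[-2,-\frac12]$, at points where $s_0'\ge0$. Thus $s_x\ge0$ to the right of $x_R$, and consequently $s\ge\rho$ there.

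The sets $R\cap\{r\le-\rho\}$ and $R\cap\{s\ge\rho\}$ are compact subsets of $\Omega$. So $U$ stays in a compact subset of $\Omega$ for $t<T_*$, and $r_x,s_x$ are bounded above by Lemma \ref{onesided}. They are nonnegative outside $G$ and bounded inside $G$. This contradicts $T_*<\infty$ and completes the proof.
\end{proof}

\subsection{Further discussion}

The traps of \eqref{quad} are easy to locate. If $s<0$ is fixed and $r\uparrow0$, then $\theta\to0$, $v$ is of order $\theta^{1/c}$, and $u$ is of order $\theta^{1/c-1}$. So the whole boundary ray $\{r=0,\ s<0\}$ corresponds to the umbilic point $u=v=0$, and $\mu$ tends to $0$ along it. Every segment of this ray is a forward trap.

The example is stable. Apart from $v_0>0$, the proof uses only \eqref{signs} and the smallness of $V_0$ in $H^2$. These conditions survive any smooth change of the data that is compactly supported in $(-2,2)$ and sufficiently small in $C^2$.

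We do not claim that every trap supports such a solution. Theorem \ref{main} shows that a trap is necessary for a global solution with compression, and Theorem \ref{counter} shows that this possibility occurs.

\appendix

\section{Relativistic Euler equations with general pressure law}

With the speed of light equal to one, the equations for the energy density $\rho$ and the velocity $v$ are
\begin{equation}\label{rel}
\begin{cases}
\Big(\dfrac{\rho+Pv^2}{1-v^2}\Big)_t+\Big(\dfrac{(\rho+P)v}{1-v^2}\Big)_x=0,\\[10pt]
\Big(\dfrac{(\rho+P)v}{1-v^2}\Big)_t+\Big(\dfrac{\rho v^2+P}{1-v^2}\Big)_x=0.
\end{cases}
\end{equation}
We assume that $P(\rho)$ is $C^2$ on an interval $(0,\bar\rho)$, $\bar\rho\le\infty$, with $P(0+)=0$ and
\begin{equation}\label{eos}
0<P'<1,\qquad (\rho+P)P''+2P'(1-P')>0 .
\end{equation}
Let $c=\sqrt{P'}$ and $v=\tanh\phi$. Define $\eta(\rho)$, with range $(\eta_-,\eta_+)$, and the particle density $n(\rho)>0$ by
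\[
d\eta=\frac{c\,d\rho}{\rho+P},\qquad \frac{dn}n=\frac{d\rho}{\rho+P}.
\]
Since $P\le\rho$, we have $n\to0$ as $\rho\to0$. The Riemann invariants are $r=\phi-\eta$ and $s=\phi+\eta$.

\begin{theorem}\label{relthm}
Assume \eqref{eos}. Let $(\rho_0,v_0)$ be $C^1$, with bounded derivative and with values in a compact subset of $(0,\bar\rho)\times(-1,1)$. Then \eqref{rel} has a global classical solution if and only if \eqref{mono} holds. In either case,
\[
n\ge \frac1{C(1+t)}\qquad\text{for }t<T_* .
\]
If \eqref{mono} fails and $\sup s_0-\inf r_0<2\eta_+$, then $U_x$ blows up in finite time.
\end{theorem}

\begin{remark}
The corresponding criterion in \cite{AZ} assumes, among other things, $P''>0$ and an inequality involving $P'''$. Our bound on $n$ adapts the invariant region found by Chen \cite{Chen} for the $p$-system.
\end{remark}

\begin{proof}
Put
\[
D=\cosh\phi\,\partial_t+\sinh\phi\,\partial_x,\qquad E=\sinh\phi\,\partial_t+\cosh\phi\,\partial_x .
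\]
For $C^1$ solutions, \eqref{rel} is equivalent to $D\rho+(\rho+P)E\phi=0$ and $(\rho+P)D\phi+EP=0$, that is, to
\begin{equation}\label{rel2}
D\eta+cE\phi=0,\qquad D\phi+cE\eta=0 .
\end{equation}
This is \eqref{sys} on $\Omega=\{2\eta_-<s-r<2\eta_+\}$, with
\[
\lambda=\tanh(\phi-\operatorname{artanh}c),\qquad \mu=\tanh(\phi+\operatorname{artanh}c).
\]
Both $\lambda_r$ and $\mu_s$ are positive multiples of
\[
H:=1-c^2+\frac{dc}{d\eta}=\frac{(\rho+P)P''+2P'(1-P')}{2P'}>0 .
\]
The boundary of $\Omega$ contains no horizontal or vertical segment. By Theorem \ref{main}, \eqref{mono} is necessary for global existence.

Next set $w_\pm=\cosh\phi\pm c\sinh\phi>0$, so that $D\pm cE=w_\pm\partial_\pm$, and define
\[
y=\frac{Es}n=\frac{s_x}{nw_+},\qquad z=\frac{Er}n=\frac{r_x}{nw_-}.
\]
The space-time divergences of $D$ and $E$ are $E\phi$ and $D\phi$. Using \eqref{rel2} and $dn/d\eta=n/c$, we get $\operatorname{div}(nD)=0$ and $\operatorname{div}(ncE)=nH\,E\eta$. Hence
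\[
(nw_+)_t+(nw_+\mu)_x=nH\,E\eta,\qquad (nw_-)_t+(nw_-\lambda)_x=-nH\,E\eta .
\]
Since $E\eta=n(y-z)/2$, combining these identities with \eqref{ric} gives
\[
\pp y=\frac{nH}{2w_+}\,y\,(z-y),\qquad \pn z=\frac{nH}{2w_-}\,z\,(y-z).
\]
Let $M\ge0$ be an upper bound for $y$ and $z$ at $t=0$, and put $w(t)=\sup_x\max\{y-M,z-M,0\}$. For $t\le T<T_*$ we have $\pp y\le C_Tw$ where $y\ge M$, and $\pn z\le C_Tw$ where $z\ge M$. By Gronwall's inequality $w=0$, so $y,z\le M$. Finally,
\begin{equation}\label{mass}
\cosh\phi\,(\partial_t+v\partial_x)\frac1n=\frac{E\phi}n=\frac{y+z}2\le M,
\end{equation}
which gives $1/n\le\sup_x 1/n(\rho_0(x))+Mt$.

In particular, $\rho$ cannot approach $0$ in finite time. If $\sup s_0-\inf r_0<2\eta_+$, it cannot approach $\bar\rho$ either, so breakdown means that $U_x$ blows up.

If \eqref{mono} holds, then $0\le y,z\le M$, and \eqref{mass} shows that $n$ is nonincreasing along particle paths. So on bounded time intervals $U$ stays in a compact subset of $\Omega$ and $U_x$ is bounded. Therefore $T_*=\infty$.
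\end{proof}

\end{document}
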